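# A short proof of the five gradients inequality on Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the five gradients inequality of Di Marino, Murro and Radici on a compact Riemannian manifold. The Kantorovich potentials are differentiated only once. The proof uses no transport map, regularity theory, semiconcavity or stability theorem. It also shows that the cost need not be a convex function of the distance.

## 1. The result

Let $M$ be a smooth, compact, connected Riemannian $n$-manifold without boundary, with distance $d$ and volume measure $dx$. Let $\mu,\nu$ be probability densities on $M$. For the cost $h(d(x,y))$ with $h\in C^1$, Kantorovich duality [8, Theorem 5.10] says that every optimal plan $\gamma$ and every optimal pair of Lipschitz potentials $\phi,\psi$ satisfy

$$
\phi(x)+\psi(y)\le h(d(x,y))\quad\text{on }M\times M,\qquad\text{with equality }\gamma\text{-a.e.}\tag{1}
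$$

This is the only fact about optimal transport that we use. A pair $(x,y)$ at which equality holds is called a *contact pair*.

Let $\ell:[0,\infty)\to\mathbb R$ be convex and nondecreasing. For $s>0$, let $\ell'(s)$ be its derivative, or any chosen subgradient at a corner. We set $\ell'(0)=0$, and $\ell'(p)=\ell'(|p|)\,p/|p|$ for a vector $p\neq0$. Put

$$
\kappa(x,y)=\max_\sigma\int_0^{d(x,y)}\operatorname{Ric}(\dot\sigma,\dot\sigma)\,ds,
$$

where $\sigma$ ranges over the unit-speed minimizing geodesics from $x$ to $y$. By compactness, $\kappa$ is bounded and upper semicontinuous.

**Theorem.** *Let $h\in C^1([0,\infty))$ be nondecreasing, and let $\mu,\nu\in W^{1,1}(M)$ be probability densities. Suppose that a coupling $\gamma$ of $\mu,\nu$ and Lipschitz functions $\phi,\psi$ satisfy (1). Then, for every convex nondecreasing $\ell$,*

$$
\int_M\big(\ell'(\nabla\phi)\cdot\nabla\mu+\ell'(\nabla\psi)\cdot\nabla\nu\big)\,dx\ \ge\ \int_{M\times M}\ell'\big(h'(d(x,y))\big)\,\kappa(x,y)\,d\gamma .\tag{2}
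$$

*In particular, if $\operatorname{Ric}\ge K$ with $K\in\mathbb R$, the left side is at least*

$$
K\int_{M\times M}\ell'\big(h'(d(x,y))\big)\,d(x,y)\,d\gamma .
$$

For $h$ strictly convex with $h'(0)=0$, the last assertion is the main theorem of Di Marino, Murro and Radici [5, Theorem 1.1]. In that case $h'(d)>0$ whenever $d>0$, so our convention $\ell'(0)=0$ does not change the right side.

### Earlier proofs

De Philippis, Mészáros, Santambrogio and Velichkov [4] discovered the inequality for the quadratic cost on convex Euclidean domains. Their proof uses Caffarelli's regularity theory. Caillet [2] extended it to strictly convex radial Euclidean costs, using Alexandrov's theorem, the chain rule in $BV$ and stability of optimal maps.

To my knowledge, the only earlier proof on general compact manifolds is that of [5, Sections 3–5]. It starts from McCann's optimal map [6] and the partial regularity theorem of De Philippis and Figalli [3]. It then builds almost parallel frames near a point and its image, and crosses the singular set by smoothing semiconcave functions. Finally, it removes extra assumptions on $\mu,\nu,h$ by a stability argument.

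The same paper has a short proof by difference quotients on Lie groups [5, Theorem 1.4]. That proof needs translations, and it reaches only convex functions of the form $p\mapsto\int f_v(v\cdot p)\,d\omega(v)$ with $f_v$ even and convex and $\omega\ge0$.

### What is new

The main contribution is the proof, which is complete in Sections 2–4. It works directly with the given $\gamma,\phi,\psi,h$, and the cut locus needs no separate treatment. Apart from basic measure theory and convexity, it uses four textbook facts:

- Rademacher's theorem;
- density of $C^1$ in $W^{1,1}$, together with the $L^1$ estimate for translations;
- the expansion $g_{ij}(\xi)=\delta_{ij}+O(|\xi|^2)$ in normal coordinates;
- the Jacobi equation.

The statement is also more general than that of [5]. The function $h$ need not be convex or satisfy $h'(0)=0$, so the Monge cost $d$ is included. The curvature term is the actual Ricci curvature along the transport geodesics. Section 5 shows that the same argument removes the structural assumption in the Lie group theorem.

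### The idea

Start a random walk from the volume measure and take one step of size $t$, weighted by $e^{u/t}$. Let $J$ be the resulting density. Conservation of mass shows that $(1-J)/t$ converges weakly to $\operatorname{div}(\nabla\Lambda(\nabla u))$, where $\Lambda$ is the log-Laplace transform of the step. Moreover, $J(x)$ is a monotone function of the increments $u(\cdot)-u(x)$. So (1) directly compares the densities for $u=\phi$ and $u=-\psi$. This proves (2) for log-Laplace transforms, and their multiples approximate every $\ell$.

The idea of applying a monotone function to difference quotients at a contact pair comes from the Lie group proof in [5]. It is in the spirit of monotone approximation schemes [1]. Moving two points along parallel vectors is a classical way to bring in Ricci curvature; see [7] and [5]. Exponential tilting and Laplace's method are also classical. The new step is to use the tilted walk as the difference scheme.

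## 2. A monotone functional

Fix a Lipschitz function $k:[0,\infty)\to[0,\infty)$ that is not identically zero and is supported in $[0,R]$. On $\mathbb R^n$ define

$$
m(dv)=k(|v|)\,dv,\qquad \Lambda(p)=\log\int e^{p\cdot v}\,m(dv),\qquad m_p(dv)=e^{p\cdot v-\Lambda(p)}\,m(dv).
$$

Differentiating under the integral shows that the probability measure $m_p$ has mean $\nabla\Lambda(p)$ and covariance matrix $\nabla^2\Lambda(p)$. Hence $\Lambda(p)=\lambda(|p|)$, where $\lambda$ is smooth and convex, $\lambda'(0)=0$, and $0\le\lambda'\le R$.

Let $B=\{\xi\in\mathbb R^n:|\xi|\le 2R\}$. For $a\in C(B)$ and $|v|\le R$ put

$$
Z_a(v)=\int e^{a(w-v)}\,m(dw),\qquad J(a)=\int\frac{m(dv)}{Z_a(v)} .
$$

Clearly $a\le b$ implies $J(a)\ge J(b)$.

**Lemma 1.** *For small $t\in(0,1]$, let $a_t,b_t,q_t\in C(B)$ satisfy $b_t\ge a_t+tq_t$ and $|a_t|,|q_t|\le A$. Then*

$$
\frac{J(a_t)-J(b_t)}t\ge -C,
$$

*where $C$ depends only on $A$. Suppose also that $a_t(\xi)\to p\cdot\xi$ and $q_t(\xi)\to\frac12Q\xi\cdot\xi$ uniformly as $t\downarrow0$, with $Q$ a symmetric matrix. Then*

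$$
\liminf_{t\downarrow0}\frac{J(a_t)-J(b_t)}t\ \ge\ \operatorname{tr}\big(Q\,\nabla^2\Lambda(p)\big).
$$

*Proof.* By monotonicity, the quotient is at least

$$
\frac{J(a_t)-J(a_t+tq_t)}t=\iint\frac{e^{tq_t(w-v)}-1}{t}\;\frac{e^{a_t(w-v)}}{Z_{a_t}(v)\,Z_{a_t+tq_t}(v)}\;m(dv)\,m(dw).
$$

This is bounded in terms of $A$. Under the further assumptions, both factors $Z$ tend to $e^{\Lambda(p)-p\cdot v}$. So the integral tends to

$$
\frac12\iint Q(w-v)\cdot(w-v)\;m_p(dv)\,m_p(dw)=\operatorname{tr}\big(Q\operatorname{Cov}(m_p)\big).\qquad\square
$$

## 3. Integration by parts

For a function $u$ on $M$, write

$$
u_{x,t}(\xi)=\frac{u(\exp_x t\xi)-u(x)}t,\qquad \xi\in B,
$$

where $T_xM$ is identified with $\mathbb R^n$ by a linear isometry. If $u$ is Lipschitz, then $|u_{x,t}|\le 2R\operatorname{Lip}u$. At each point $x$ of differentiability, hence almost everywhere, $u_{x,t}(\xi)\to\nabla u(x)\cdot\xi$ uniformly on $B$. Since $m$ is radial, $J(u_{x,t})$ does not depend on the isometry. It is continuous in $x$.

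**Lemma 2.** *If $u$ is Lipschitz and $\rho\in W^{1,1}(M)$, then*

$$
\lim_{t\downarrow0}\int_M\frac{J(u_{x,t})-1}{t}\,\rho(x)\,dx=\int_M\nabla\Lambda(\nabla u)\cdot\nabla\rho\;dx .
$$

*Proof.* Consider the transition density

$$
\pi_t(z,x)=\frac{k(d(z,x)/t)\,e^{u(x)/t}}{\int_M k(d(z,x')/t)\,e^{u(x')/t}\,dx'},\qquad\text{for which}\quad\int_M\pi_t(z,x)\,dx=1 .
$$

We first integrate it in the other variable. Fix $x$ and write $z=\exp_x(-tv)$ and $x'=\exp_x(t\xi)$. Only $|v|\le R$ and $\xi\in B$ contribute. In normal coordinates the metric is $\delta_{ij}+O(t^2)$ on balls of radius $O(t)$, uniformly in $x$. Hence, for small $t$,

$$
d(z,x)/t=|v|,\qquad d(z,x')/t=|\xi+v|+O(t^2),
$$

and both substitutions have Jacobian $t^n(1+O(t^2))$. Since $k$ is Lipschitz, the denominator of $\pi_t(z,x)$ equals

$$
t^ne^{u(x)/t}\Big(\int_B k(|\xi+v|)\,e^{u_{x,t}(\xi)}\,d\xi+O(t^2)\Big)=t^ne^{u(x)/t}\big(Z_{u_{x,t}}(v)+O(t^2)\big).
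$$

As $Z_{u_{x,t}}$ is bounded below by a positive constant, we obtain, uniformly in $x$,

$$
\int_M\pi_t(z,x)\,dz=J(u_{x,t})+O(t^2).
$$

By Fubini's theorem, the integral on the left in the lemma is therefore $I_t(\rho)+O(t)$, where

$$
I_t(\rho)=\int_M\int_M\frac{\rho(x)-\rho(z)}t\,\pi_t(z,x)\,dx\,dz .
$$

Suppose first that $\rho\in C^1$. The substitution $x=\exp_z(tw)$ turns the inner integral into

$$
\frac{\int\rho_{z,t}(w)\,e^{u_{z,t}(w)}\,m(dw)}{\int e^{u_{z,t}(w)}\,m(dw)}+O(t^2).
$$

This is uniformly bounded. For almost every $z$ it tends to

$$
\int\nabla\rho(z)\cdot w\;m_{\nabla u(z)}(dw)=\nabla\rho(z)\cdot\nabla\Lambda(\nabla u(z)).
$$

Dominated convergence proves the lemma in this case.

For general $\rho$, note that $\pi_t(z,x)\le Ct^{-n}\mathbf 1_{\{d(z,x)\le Rt\}}$. Apply the Euclidean estimate $\|f(\cdot+\eta)-f\|_{L^1}\le|\eta|\,\|\nabla f\|_{L^1}$ locally in finitely many charts, and integrate over $|\eta|\le Ct$. This gives $|I_t(\rho)|\le C\|\rho\|_{W^{1,1}}$ for all small $t$. So the linear functionals $I_t$ and the claimed limit are uniformly bounded on $W^{1,1}$, and the convergence extends from the dense subspace $C^1$. $\square$

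## 4. Proof of the theorem

Steps 1 and 2 prove (2) for $\ell=\lambda$. Step 3 passes to general $\ell$.

### Step 1. Moving a contact pair

Let $(x,y)$ be a contact pair and $r=d(x,y)$. Let $\sigma:[0,r]\to M$ be a minimizing geodesic attaining $\kappa(x,y)$. Identify the tangent spaces along $\sigma$ with $\mathbb R^n$ by a parallel orthonormal frame. Define a symmetric matrix $Q$ by

$$
Q\xi\cdot\xi=\int_0^r\big\langle \operatorname{Rm}(\dot\sigma,\xi)\xi,\dot\sigma\big\rangle\,ds,
$$

where $\operatorname{Rm}$ is the curvature tensor. Then $\operatorname{tr}Q=\kappa(x,y)$. If $r=0$, then $Q=0$. If $r>0$, then $Qe=0$ for $e=\dot\sigma(0)$.

For $\xi\in B$, the curve $\sigma_t(s)=\exp_{\sigma(s)}(t\xi)$ joins $\exp_x t\xi$ to $\exp_y t\xi$. For fixed $s$, its velocity $Y(t)=\partial_s\sigma_t(s)$ is a Jacobi field along the geodesic $t\mapsto\sigma_t(s)$. We have $Y(0)=\dot\sigma$, and $Y'(0)=0$ because $\xi$ is parallel. The Jacobi equation gives $Y''(0)=-\operatorname{Rm}(\dot\sigma,\xi)\xi$. Expanding $|Y(t)|$ and integrating in $s$, we get

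$$
\operatorname{length}(\sigma_t)=r-\tfrac12t^2\,Q\xi\cdot\xi+O(t^3).
$$

The remainder is uniform in $x,y,\sigma,\xi$, since $r\le\operatorname{diam}M$ and the initial data of these Jacobi fields lie in a compact set. Hence the functions

$$
q_t(\xi)=\frac{h(r)-h(\operatorname{length}(\sigma_t))}{t^2}
$$

are bounded for small $t$, independently of $(x,y)$. They converge uniformly on $B$ to $\frac12h'(r)\,Q\xi\cdot\xi$.

Since $h$ is nondecreasing, (1) gives

$$
\phi(\exp_xt\xi)+\psi(\exp_yt\xi)\le h(\operatorname{length}(\sigma_t)).
$$

Subtracting $\phi(x)+\psi(y)=h(r)$ and dividing by $t$, we obtain

$$
-\psi_{y,t}\ \ge\ \phi_{x,t}+t\,q_t\qquad\text{on }B.\tag{3}
$$

### Step 2. The inequality for $\ell=\lambda$

Define the continuous function

$$
D_t(x,y)=\frac{J(\phi_{x,t})-J(-\psi_{y,t})}{t},
$$

which involves no choice of geodesic or frame. The marginals of $\gamma$ are $\mu$ and $\nu$, and $\nabla\Lambda(p)=\lambda'(p)$ is odd in $p$. So Lemma 2, applied to $(\phi,\mu)$ and to $(-\psi,\nu)$, gives

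$$
\lim_{t\downarrow0}\int D_t\,d\gamma=\int_M\big(\lambda'(\nabla\phi)\cdot\nabla\mu+\lambda'(\nabla\psi)\cdot\nabla\nu\big)\,dx.\tag{4}
$$

By (3) and Lemma 1, $D_t\ge-C$ at all contact pairs. If moreover $\phi$ is differentiable at $x$, with gradient $p$, then

$$
\liminf_{t\downarrow0}D_t(x,y)\ \ge\ h'(r)\operatorname{tr}\big(Q\,\nabla^2\Lambda(p)\big)=\lambda'(h'(r))\,\kappa(x,y).\tag{5}
$$

We verify the equality in (5). If $r=0$ or $h'(r)=0$, both sides vanish. Otherwise take $\varepsilon\in(0,r)$ smaller than the injectivity radius. By (1) and the triangle inequality, the function

$$
x'\mapsto h\big(d(x',\sigma(\varepsilon))+r-\varepsilon\big)-\phi(x')-\psi(y)
$$

is nonnegative. It vanishes at $x$ and is differentiable there, so $p=-h'(r)e$. Since $\Lambda$ is radial,

$$
\nabla^2\Lambda(p)=\lambda''(|p|)\,e\otimes e+\frac{\lambda'(|p|)}{|p|}\,(I-e\otimes e),\qquad |p|=h'(r).
$$

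The equality now follows from $Qe=0$ and $\operatorname{tr}Q=\kappa(x,y)$.

Because $\mu$ is absolutely continuous, (5) holds $\gamma$-almost everywhere. Fatou's lemma and (4) prove (2) for $\ell=\lambda$.

### Step 3. General $\ell$

Choose $L$ larger than $\operatorname{Lip}\phi$, $\operatorname{Lip}\psi$ and $\max_{[0,\operatorname{diam}M]}h'$. Both sides of (2) are linear in $\ell'$. By dominated convergence, (2) is preserved under bounded pointwise convergence of $\ell'$ on $[0,L)$.

We may therefore assume that $\ell'$ is continuous. Indeed, interpolate $\ell'$ linearly on an increasing sequence of finite subsets of $[0,L]$. Choose these sets to contain $0$ and $L$, with a union that is dense and contains the countably many discontinuities of $\ell'$. The interpolants, extended as constants beyond $L$, are continuous and nondecreasing. They converge to $\ell'$ boundedly at every point of $[0,L]$.

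Now put

$$
\ell^*(s)=\max_{0\le r\le L}\big(rs-\ell(r)\big),\qquad S=\ell'(L)+1,\qquad k_N(s)=e^{-N\ell^*(s/N)}\,(S-s/N)_+ .
$$

Each $k_N$ is Lipschitz and supported in $[0,NS]$. Let $\lambda_N$ be the function associated with $k_N$ in Section 2. By Step 2, inequality (2) holds for $\ell_N=\lambda_N/N$. We also have $0\le\ell_N'\le S$ and $\ell_N'(0)=0$.

On a finite measure space, $L^N$ norms tend to the $L^\infty$ norm. So for $0<r<L$,

$$
\ell_N(r)=\frac{n\log N}N+\frac1N\log\int e^{N(rv_1-\ell^*(|v|))}\,(S-|v|)_+\,dv\ \longrightarrow\ \max_{0\le s\le S}\big(rs-\ell^*(s)\big)=\ell(r).
$$

The last equality holds because $rs-\ell^*(s)\le\ell(r)$, with equality at $s=\ell'(r)$ by convexity.

When convex functions converge pointwise to a differentiable function on an open interval, their derivatives converge too. Hence $\ell_N'\to\ell'$ boundedly on $[0,L)$, and (2) holds for $\ell$. Finally, $\operatorname{Ric}\ge K$ implies $\kappa\ge Kd$, which gives the last assertion of the theorem. $\blacksquare$

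## 5. The same argument on Lie groups

This section is not needed for the theorem above.

Let $\mathbb G$ be a connected Lie group with left Haar measure $dx$. Let $X_1,\dots,X_n$ be right-invariant vector fields, and let $\nabla_H=(X_1,\dots,X_n)$ in the sense of distributions. For $v\in\mathbb R^n$, the flow of $\sum v_iX_i$ is a left translation $x\mapsto g_{tv}x$, so it preserves $dx$.

**Proposition.** *Let $c$ be a cost with $c(gx,gy)=c(x,y)$ for all $g,x,y\in\mathbb G$. Let $\mu,\nu$ be probability densities with $\nabla_H\mu,\nabla_H\nu\in L^1$. Suppose that a coupling $\gamma$ and continuous functions $\phi,\psi$ with $\nabla_H\phi,\nabla_H\psi\in L^\infty$ satisfy (1) for the cost $c$. Then, for every convex $G\in C^1(\mathbb R^n)$,*

$$
\int_{\mathbb G}\big(\nabla G(\nabla_H\phi)\cdot\nabla_H\mu-\nabla G(-\nabla_H\psi)\cdot\nabla_H\nu\big)\,dx\ge0 .
$$

For even $G$ this is the inequality of [5, Theorem 1.4], without the assumption that $G$ is a superposition of one-dimensional convex functions.

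*Proof.* Let $m$ be a nonzero finite positive measure on $\mathbb R^n$ with compact support, and let $\Lambda$ be its log-Laplace transform. Put

$$
J_tu(x)=\int\Big(\int e^{[u(g_{tw}g_{-tv}x)-u(x)]/t}\,m(dw)\Big)^{-1}m(dv),\qquad f_{z,t}(v)=\frac{f(g_{tv}z)-f(z)}t .
$$

Take $(u,\rho)=(\phi,\mu)$ or $(-\psi,\nu)$. The substitution $x=g_{tv}z$ gives exactly

$$
\int_{\mathbb G}\frac{J_tu-1}t\,\rho\,dx=\int_{\mathbb G}\frac{\int\rho_{z,t}\,e^{u_{z,t}}\,dm}{\int e^{u_{z,t}}\,dm}\,dz .
$$

For $f=u$ or $f=\rho$, we have $f_{z,t}(v)=\int_0^1v\cdot\nabla_Hf(g_{stv}z)\,ds$ almost everywhere. By continuity of translations, this tends to $v\cdot\nabla_Hf(z)$. The convergence holds in $L^1(dz\otimes m)$ for $f=\rho$, and boundedly in $L^1_{\rm loc}(dz\otimes m)$ for $f=u$. So the right side tends to $\int\nabla\Lambda(\nabla_Hu)\cdot\nabla_H\rho\,dx$.

At a contact pair, $\phi(gx)-\phi(x)\le-\psi(gy)+\psi(y)$ for every $g$. Hence $J_t\phi(x)\ge J_t(-\psi)(y)$. Dividing by $t$, integrating against $\gamma$ and letting $t\downarrow0$ proves the proposition for $G=\Lambda$.

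For general $G$, choose $L$ larger than $\|\nabla_H\phi\|_\infty$ and $\|\nabla_H\psi\|_\infty$, and choose $S>\max_{|p|\le L}|\nabla G(p)|$. Put $G^*(v)=\max_{|p|\le L}(p\cdot v-G(p))$. Let $m_N$ be the image of $e^{-NG^*(v)}\mathbf 1_{\{|v|<S\}}\,dv$ under $v\mapsto Nv$. As in Step 3, the convex functions $\Lambda_N/N$ converge to $G$ on $\{|p|<L\}$. Their gradients are bounded by $S$ and converge to $\nabla G$ there. Dominated convergence finishes the proof. $\square$
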